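\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{\left|#1\right\rangle}

\title{Obscure registers and universality of membership entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much entanglement can be carried by membership amplitudes, i.e.\ by amplitudes in $[0,1]$, when obscure qubits are shared among any fixed number of parties. For every real pure state $\psi$ we construct a non-negative state which, up to local isometries and an error $1/n$, equals $n$ copies of $\psi$ together with an ancilla of $O(n^{2/3}\sqrt{\log n})$ qubits. Each party uses the optimal number of obscure qubits to leading order. A complex state has such a representation with a sublinear ancilla if and only if it is asymptotically equivalent to its complex conjugate. It follows that non-negative states generate the whole quantum entropy cone, and this determines the asymptotic range of double (obscure-quantum) entanglement in terms of that cone. Two limitations are also proved. One copy of a generic real state of three or more parties has fidelity at most $1/2+o(1)$ with non-negative states, in all local bases, unless the ancilla has a size comparable to its own. When every qubit is a separate party, exact maximal entanglement has a strictly shorter range for membership amplitudes than for quantum ones.
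\end{abstract}

\noindent\textbf{Keywords:} obscure qubit, membership amplitude, non-negative state, entropy cone, Riesz product

\section{Introduction}

One way of bringing vagueness into quantum computing is to encode a membership function in the amplitudes of a state \cite{man06,man26}. Duplij and Vogl \cite{dv} (see, also, \cite{dvbook}) introduced the Kronecker obscure qubit, which carries a complex probability amplitude and a membership amplitude in $[0,1]$ side by side. They defined double entanglement for two such qubits, measured it by a vector concurrence, and showed that both components can be maximal. For two parties the restriction to $[0,1]$ costs nothing, since every pure state is non-negative in its Schmidt basis. For three or more parties there is in general no such basis, and one has to ask which kinds of entanglement the membership part can carry.

Non-negative amplitudes have also been studied in connection with the sign problem, and several restrictions are known. Random non-negative states have bounded R\'enyi entropies of order greater than one and a reduced von Neumann entropy \cite{gf}. Non-negativity limits entanglement swapping \cite{has}, and its failure can be treated as a resource \cite{js}. Highly entangled non-negative states are obtained from linear codes and orthogonal arrays \cite{gz}. Those coming from linear codes are stabilizer states, and so they obey entropy inequalities which general states violate \cite{lmrw}. The passage from complex to real amplitudes was considered in \cite{mmg}, and the inequivalence of a state and its conjugate in \cite{kra,var,ell}.

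The closest general construction known to us stores the sign in an extra qubit (cf.\ \cite{jgl}). If $\psi=\psi_+-\psi_-$ is the splitting of a real state into positive and negative parts, then
\begin{equation}
\psi_+\ket0+\psi_-\ket1=\tfrac1{\sqrt2}\left(\psi\ket-+|\psi|\ket+\right)
\end{equation}
is non-negative. Half of its copies yield $\psi$, but the other half yield the entrywise modulus $|\psi|$. The unwanted entanglement therefore grows, in general, linearly with the number of copies.

Here we make the unwanted part sublinear and the number of qubits optimal. Three conclusions are obtained: 1) many copies of any real state are reproduced by membership amplitudes (Theorem~\ref{main}), and for complex states conjugation is the only possible obstruction (Theorem~\ref{complex}); 2) the entropies of any state, real or complex, are reproduced across all cuts simultaneously, which gives the range of double entanglement for any number of parties (Theorem~\ref{cone}); 3) the analogous statements fail for one copy with a small ancilla, and for exact entanglement among a growing number of parties (Section~\ref{limits}). The tools are classical: Riesz products \cite{rie,ble}, hypercontractivity \cite{bon,od}, typical subspaces \cite{sch} and random sampling (cf.\ \cite{al}).

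\section{Preliminaries}

We fix the number of parties $N\ge2$ and write $[N]=\{1,\dots,N\}$. Logarithms $\log$ are binary, and $h$ is the binary entropy. A \emph{state} is a unit vector $\varphi\in\C^{D_1}\otimes\dots\otimes\C^{D_N}$, and its size in qubits is $\ell(\varphi)=\sum_i\log D_i$. In a product $\varphi\otimes\chi$ the $i$th party holds the $i$th factor of both states. For $A\subseteq[N]$ we denote by $S_A(\varphi)$ the von Neumann entropy of the reduced density matrix $\rho_A$, and we put $S_i=S_{\{i\}}$ and $S(\varphi)=(S_A(\varphi))_A$.

Let the $i$th party hold a register of $L_i$ Kronecker obscure qubits. Following \cite{dv}, the joint state is
\begin{equation}
\ket{\bm\Psi_{ob}}=\frac1{\sqrt2}\sum_{y}\begin{bmatrix}b_y\\ \beta_y\end{bmatrix}\ket y,\qquad
b_y\in\C,\quad \beta_y\in[0,1],\quad \sum_y|b_y|^2=\sum_y\beta_y^2=1,
\label{ob}
\end{equation}
where $y=(y_1,\dots,y_N)$ and $y_i\in\{0,1\}^{L_i}$. We call $\beta$, or any state with non-negative amplitudes, a \emph{membership state}. (In parts of \cite{dv} arbitrary real $\beta_y$ are allowed. We keep the defining range $[0,1]$, which is the more restrictive case.) Tensor products of membership states are membership states.

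The entanglement of two states is compared by
\begin{equation}
\dist(\varphi,\chi)=\inf\left\|(V_1\otimes\dots\otimes V_N)\varphi-(W_1\otimes\dots\otimes W_N)\chi\right\|,
\end{equation}
where $V_i,W_i$ are isometries into a common Hilbert space. Equivalently, one embeds every local space in $\ell^2$ and takes the distance between the two local unitary orbits. Thus $\dist$ obeys the triangle inequality, is subadditive under tensor products, and is unchanged when both states are conjugated. The Fannes--Audenaert inequality \cite{aud}, applied on the sum of the supports of the two reductions, gives
\begin{equation}
|S_A(\varphi)-S_A(\chi)|\le\dist(\varphi,\chi)\,\bigl(\ell(\varphi)+\ell(\chi)+1\bigr)+1.
\label{fannes}
\end{equation}

We shall also use three standard facts. First, if an orthogonal projection removes a squared norm of at most $\varepsilon^2<1$ from a unit vector, then the normalized projection is within $\sqrt2\,\varepsilon$ of that vector. Second, a real polynomial $g$ of degree at most $N$ in independent uniform signs satisfies Bonami's inequality \cite{bon}, \cite[Theorem 9.21]{od}
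\begin{equation}
(\E|g|^q)^{1/q}\le(q-1)^{N/2}(\E g^2)^{1/2},\qquad q\ge2.
\label{bonami}
\end{equation}
Third, a binomial variable $j$ with $K$ trials and success probability $p$ satisfies (see, e.g., \cite{blm})
\begin{equation}
\Pr(|j-Kp|\ge s)\le2\exp\left(-\frac{s^2}{2Kp+s}\right).
\label{chernoff}
\end{equation}

\section{Diluted membership amplitudes}

Let $T$ be a real state with amplitudes $T_{a_1\dots a_N}$, $a_i\in[D_i]$. We give the $i$th party a vector of signs $x_i\in\{\pm1\}^{D_i}$, and take as its local space the functions of $x_i$, with the $L^2$ norm of the uniform probability measure. In this space $1,x_{i,1},\dots,x_{i,D_i}$ are orthonormal. Hence
\begin{equation}
g(x_1,\dots,x_N)=\sum_{a_1,\dots,a_N}T_{a_1\dots a_N}\,x_{1,a_1}\cdots x_{N,a_N}
\label{g}
\end{equation}
is a locally isometric copy of $T$, with $\E g=0$ and $\E g^2=1$. We define the ``diluted'' state
\begin{equation}
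\sqrt{1-p}+\sqrt p\,g=\sqrt p\,(R+g),\qquad p=\frac1{1+R^2},\quad R>0.
\label{dil}
\end{equation}
It is a superposition of a product state and of $T$, and each party can tell the two terms apart.

For example, let $T$ be the antisymmetric state of three qutrits. Then $g=\det x/\sqrt6$, where $x$ is the sign matrix with rows $x_1,x_2,x_3$. Since $|\det x|\le4$, the function $(4+\det x)/\sqrt{22}$ is a membership state of nine obscure qubits, and it contains $T$ with weight $p=3/11$. Its one-party entropies are $p\log3+h(p)$.

The term $h(p)$ is the price of non-negativity. To make it negligible we shall take a large state $T$, while keeping $R$ independent of its dimension. This is possible by (\ref{bonami}), at the cost of a small error. For an integer $t\ge1$ and $0<\varepsilon\le1/6$ we put
\begin{equation}
\lambda=\ln\frac2{\varepsilon^2},\qquad s=\left\lceil3\lambda+2\sqrt{t\lambda}\right\rceil,\qquad
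R=2q^{N/2},\qquad K=\left\lceil\frac{t+s}p\right\rceil,
\label{par}
\end{equation}
where $p$ is as in (\ref{dil}) and $q\ge2$ is the least integer with
\begin{equation}
16(t+s+1)\,q^N2^{-q}\le\varepsilon^2.
\label{q}
\end{equation}
Then $q=O_N(\log(t/\varepsilon))$, and so
\begin{equation}
\log(e/p)=O_N\bigl(\log\log(t/\varepsilon)\bigr),\qquad t+s\le Kp<t+s+1.
\label{p}
\end{equation}

Now let $\Omega_i=\{\pm1\}^{K\times D_i}$, with coordinates $x_{i,k,a}$. Let $g_k$ be the copy of (\ref{g}) in the variables with second index $k$. We introduce the Riesz product
\begin{equation}
F=\prod_{k=1}^K\sqrt p\,(R+g_k),
\label{F}
\end{equation}
which is a unit vector in $\bigotimes_iL^2(\Omega_i)$. For $J=\{k_1<\dots<k_j\}\subseteq[K]$ and a word $\bm a=(a_1,\dots,a_j)\in[D_i]^j$, put
\begin{equation}
w^{(i)}_{J,\bm a}=x_{i,k_1,a_1}\cdots x_{i,k_j,a_j}.
\end{equation}
These are distinct monomials in the signs, so they are orthonormal and have modulus one everywhere. When $t\le|J|\le t+2s$, we split $\bm a=(\bm a',\bm a'')$ after its first $t$ letters. On the span of these monomials we define the local isometry
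\begin{equation}
w^{(i)}_{J,\bm a}\longmapsto\ket{\bm a'}\otimes\ket{J,\bm a''}.
\label{iso}
\end{equation}
The second factor has dimension
\begin{equation}
\kappa_i=\sum_{j=t}^{t+2s}\binom KjD_i^{\,j-t}\le(e/p)^{t+2s}D_i^{2s}.
\label{kappa}
\end{equation}
Here we used $\sum_{j\le u}\binom Kj\le(eK/u)^u$ with $u=t+2s$, together with $u\le K\le u/p$.

\begin{lemma}\label{riesz}
There is a unit vector $F_0$ with $\bigl\||F|-F_0\bigr\|\le(1+\sqrt2)\varepsilon$, which the isometries (\ref{iso}) map to $T^{\otimes t}\otimes\xi$ for a real state $\xi$ with local dimensions $\kappa_i$.
\end{lemma}

\begin{proof}
Expanding (\ref{F}), we get
\begin{equation}
F=\sum_{J\subseteq[K]}c_J\sum_{\bm a_1,\dots,\bm a_N}\bigl(T^{\otimes|J|}\bigr)_{\bm a_1\dots\bm a_N}\,
w^{(1)}_{J,\bm a_1}\cdots w^{(N)}_{J,\bm a_N},\qquad c_J=\sqrt{p^{|J|}(1-p)^{K-|J|}}.
\end{equation}
The inner sums are orthonormal for different $J$, so the weights $c_J^2$ make $|J|$ binomial. By (\ref{par}) we have $s(s-3\lambda)\ge4t\lambda$, and therefore $s^2\ge\lambda(4t+3s)\ge\lambda(2Kp+s)$. By (\ref{chernoff}) and (\ref{p}), the terms with $|J|\notin[t,t+2s]$ have total weight at most $2e^{-\lambda}=\varepsilon^2$. Let $F_0$ be the normalized sum of the other terms. Then $\|F-F_0\|\le\sqrt2\,\varepsilon$, and (\ref{iso}) maps $F_0$ to $T^{\otimes t}\otimes\xi$ with
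\begin{equation}
\xi\propto\sum_{t\le|J|\le t+2s}c_J\ket J^{\otimes N}\otimes T^{\otimes(|J|-t)}.
\end{equation}

It remains to compare $F$ with $|F|$. If $F<0$, then $g_k<-R$ for some $k$, and in that case $(R+g_k)^2\le g_k^2$. The factors of (\ref{F}) are independent and have unit norm, so
\begin{equation}
\bigl\||F|-F\bigr\|^2=4\E\bigl[F^2\bm1_{F<0}\bigr]\le4Kp\,\E\bigl[g^2\bm1_{|g|>R}\bigr]\le4Kp\,R^{2-q}\,\E|g|^q.
\end{equation}
By (\ref{bonami}), $\E|g|^q\le(R/2)^q$. Thus the right side is at most $16Kp\,q^N2^{-q}$, which is at most $\varepsilon^2$ by (\ref{q}) and (\ref{p}).
\end{proof}

\section{Compression of membership spaces}

The membership state $|F|$ uses $KD_i$ obscure qubits at the $i$th party, which is far more than its entropy. A general compressing isometry would destroy non-negativity. Evaluating a function at chosen points preserves non-negativity, and we show that for random points this operation is almost a local isometry.

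Let $(\Omega_i,\nu_i)$ be finite probability spaces. We call a subspace $U_i\subseteq L^2(\nu_i)$ of dimension $r_i$ \emph{evenly spread} if it has an orthonormal basis $u_1,\dots,u_{r_i}$ with
\begin{equation}
\sum_{a=1}^{r_i}|u_a(x)|^2=r_i\qquad\text{for all }x\in\Omega_i.
\label{even}
\end{equation}
For $M_i\ge r_i$ we draw points $x_i(1),\dots,x_i(M_i)$ from $\nu_i$, all independently. For a function $f$ on $\prod_i\Omega_i$ we define $\mathsf Xf\in\bigotimes_i\C^{M_i}$ by
\begin{equation}
(\mathsf Xf)_{y_1\dots y_N}=\frac{f\bigl(x_1(y_1),\dots,x_N(y_N)\bigr)}{\sqrt{M_1\cdots M_N}}.
\end{equation}
Each argument of $f$ here has the product distribution, and so
\begin{equation}
\E\|\mathsf Xf\|^2=\|f\|^2.
\label{unb}
\end{equation}

\begin{lemma}\label{sample}
Let the $U_i$ be evenly spread, $0<\varepsilon\le1/2$ and $M_i\ge Nr_i/\varepsilon^2$. There are isometries $W_i:U_i\to\C^{M_i}$, depending on the sample, such that $W=\bigotimes_iW_i$ satisfies
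\begin{equation}
\E\|\mathsf Xf-Wf\|^2\le2\varepsilon^2\qquad\text{for every unit vector }f\in\textstyle\bigotimes_iU_i.
\end{equation}
\end{lemma}

\begin{proof}
On $\bigotimes_iU_i$ the map $\mathsf X$ is a tensor product of maps $\mathsf X_i:U_i\to\C^{M_i}$. The matrix $\Gamma_i=\mathsf X_i^\dagger\mathsf X_i$ is the average of $M_i$ independent copies of $vv^\dagger$, where $v=(\overline{u_a(x)})_a$. Orthonormality gives $\E vv^\dagger=I$, and (\ref{even}) gives $(vv^\dagger)^2=r_ivv^\dagger$. Hence
\begin{equation}
\E\Gamma_i=I,\qquad\E\Gamma_i^2=\left(1+\frac{r_i-1}{M_i}\right)I.
\end{equation}
Since $M_i\ge r_i$, there is a polar decomposition $\mathsf X_i=W_i\Gamma_i^{1/2}$ with $W_i$ an isometry. Put $\Gamma=\bigotimes_i\Gamma_i$. Using $|\sqrt z-1|\le|z-1|$ for $z\ge0$, and the independence of the $\Gamma_i$, we obtain
\begin{equation}
\E\|\mathsf Xf-Wf\|^2=\E\|(\Gamma^{1/2}-I)f\|^2\le\E\langle f,(\Gamma-I)^2f\rangle
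=\prod_i\left(1+\frac{r_i-1}{M_i}\right)-1.
\end{equation}
The last expression is at most $e^{\varepsilon^2}-1\le2\varepsilon^2$.
\end{proof}

Combining dilution with sampling, we arrive at a statement valid in every dimension.

\begin{proposition}\label{finite}
Let $T$ be a real state, $t\ge1$ and $0<\varepsilon\le1/6$, and let $\xi$ and $\kappa_i$ be as in Lemma~\ref{riesz}. Let $\Lambda_i\subseteq[D_i]^t$ be sets such that the amplitudes of $T^{\otimes t}$ outside $\Lambda_1\times\dots\times\Lambda_N$ have squared norm at most $\varepsilon^2$. Then there is a membership state $\beta$ with
\begin{equation}
L_i=\left\lceil\log\frac{N|\Lambda_i|\kappa_i}{\varepsilon^2}\right\rceil,\qquad
\dist(\beta,T^{\otimes t}\otimes\xi)<12\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
Let $U_i$ be spanned by the $w^{(i)}_{J,\bm a}$ with $t\le|J|\le t+2s$ and $\bm a'\in\Lambda_i$. It has dimension $|\Lambda_i|\kappa_i$, and it is evenly spread because the monomials have modulus one. Let $F_1$ be the normalized projection of $F_0$ onto $\bigotimes_iU_i$. Under (\ref{iso}) this projection acts on $T^{\otimes t}$ alone, so $\|F_0-F_1\|\le\sqrt2\,\varepsilon$ and $\||F|-F_1\|\le(1+2\sqrt2)\varepsilon$.

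We sample with $M_i=2^{L_i}$ and write
\begin{equation}
\mathsf X|F|-WF_1=\mathsf X(|F|-F_1)+(\mathsf X-W)F_1.
\end{equation}
By (\ref{unb}) and Lemma~\ref{sample}, the root mean square norm of this vector is at most $(1+3\sqrt2)\varepsilon<1$. Fix a sample for which the norm obeys the same bound. Then $\mathsf X|F|\ne0$, and its normalization is the membership state
\begin{equation}
\beta_{y_1\dots y_N}\propto\prod_{k=1}^K\Bigl|R+g_k\bigl(x_1(y_1),\dots,x_N(y_N)\bigr)\Bigr|.
\label{beta}
\end{equation}
Normalization at most doubles the distance to the unit vector $WF_1$. Therefore $\dist(\beta,F_0)\le2(1+3\sqrt2)\varepsilon+\sqrt2\,\varepsilon<12\varepsilon$.
\end{proof}

\section{Universality of membership entanglement}

We now take for $T$ a block of $m$ copies of a fixed state. Up to logarithmic factors, the ancilla (\ref{kappa}) needs $t$ qubits for the label $J$ and $m\sqrt t$ qubits for the surplus blocks. For $mt\approx n$ these two costs are balanced by $m\approx n^{1/3}$.

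\begin{theorem}\label{main}
For every real $N$-party state $\psi$ there is a constant $C$ with the following property. For every $n\ge2$ there are a membership state $\beta_n$ and a real state $\xi_n$ such that
\begin{equation}
\dist(\beta_n,\psi^{\otimes n}\otimes\xi_n)<\frac1n,\qquad\ell(\xi_n)\le Cn^{2/3}\sqrt{\log n},
\label{m1}
\end{equation}
and the number of obscure qubits of $\beta_n$ at the $i$th party is
\begin{equation}
L_i\le nS_i(\psi)+Cn^{2/3}\sqrt{\log n}.
\label{m2}
\end{equation}
Any sequence of approximations with error $o(1)$ and ancilla size $o(n)$ has $L_i\ge nS_i(\psi)-o(n)$.
\end{theorem}

\begin{proof}
After real orthogonal changes of the local bases, and removal of unused basis vectors, each one-party reduction of $\psi$ is diagonal with positive entries $P_i(a)$. Put
\begin{equation}
m=\lceil n^{1/3}\rceil,\qquad t=\lceil n/m\rceil,\qquad T=\psi^{\otimes m},\qquad\varepsilon=\frac1{12n},
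\end{equation}
so that $n\le mt<n+m$. Let $\Lambda_i$ consist of the words of length $mt$ whose probability under $P_i^{\otimes mt}$ is at least $2^{-mtS_i(\psi)-c\sqrt{n\log n}}$. By Hoeffding's inequality \cite{blm}, for a large enough $c=c(\psi)$ the complement of $\Lambda_i$ has probability at most $\varepsilon^2/N$. The union bound shows that Proposition~\ref{finite} applies, and
\begin{equation}
\log|\Lambda_i|\le nS_i(\psi)+O\bigl(\sqrt{n\log n}\bigr).
\end{equation}
Here $t=O(n^{2/3})$, $s=O(n^{1/3}\sqrt{\log n})$ and $\ell(T)=O(m)$. So (\ref{p}) and (\ref{kappa}) give
\begin{equation}
\log\kappa_i=O\bigl((t+s)\log\log(t/\varepsilon)+sm\bigr)=O\bigl(n^{2/3}\sqrt{\log n}\bigr).
\end{equation}
With $\xi_n=\psi^{\otimes(mt-n)}\otimes\xi$ we obtain (\ref{m1}) and (\ref{m2}).

For the last assertion we may assume $L_i\le nS_i(\psi)$. The two reductions to the $i$th party then have rank $2^{O(n)}$ and, up to isometries, trace distance $o(1)$. The Fannes--Audenaert inequality gives $L_i\ge S_i(\beta_n)\ge nS_i(\psi)-o(n)$.
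\end{proof}

Thus the parties can turn $\beta_n$ into $\psi^{\otimes n}$, with error $1/n$, by local operations without communication. They can also go back once $\xi_n$ has been distributed. This is a reversible asymptotic conversion with sublinear quantum communication, of the kind introduced in \cite{bprst}. All the isometries used above can be chosen real, so on enlarged registers they are local obscure gates in the sense of \cite{dv}.

Let us turn to complex amplitudes. For every state $\psi$,
\begin{equation}
\psi\otimes\bar\psi\quad\text{is real in suitable local bases.}
\label{real}
\end{equation}
Indeed, identify $\C^{D_i}\otimes\C^{D_i}$ with the $D_i\times D_i$ matrices, so that $\psi\otimes\bar\psi$ becomes $\psi\psi^\dagger$. In orthonormal bases of Hermitian matrices $\sigma_a$ its amplitudes are the real numbers $\langle\psi,\sigma_{a_1}\otimes\dots\otimes\sigma_{a_N}\psi\rangle$.

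\begin{theorem}\label{complex}
For a complex state $\psi$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are membership states $\beta_n$, and states $\xi_n$ of size $o(n)$, with $\dist(\beta_n,\psi^{\otimes n}\otimes\xi_n)\to0$.
\item[(b)] There are states $\xi_n,\zeta_n$ of size $o(n)$ with $\dist(\psi^{\otimes n}\otimes\xi_n,\bar\psi^{\otimes n}\otimes\zeta_n)\to0$.
\end{enumerate}
If they hold, then in (a) one can take $L_i=nS_i(\psi)+o(n)$.
\end{theorem}

\begin{proof}
Since $\bar\beta_n=\beta_n$, (a) implies (b) with $\zeta_n=\bar\xi_n$. Conversely, assume (b) and put $k=\lceil n/2\rceil$. Tensoring with $\psi^{\otimes k}\otimes\bar\zeta_k$ gives
\begin{equation}
\dist\Bigl(\psi^{\otimes2k}\otimes\xi_k\otimes\bar\zeta_k,\ (\psi\otimes\bar\psi)^{\otimes k}\otimes(\zeta_k\otimes\bar\zeta_k)\Bigr)\to0.
\label{two}
\end{equation}
Both factors on the right are real by (\ref{real}). To the first we apply Theorem~\ref{main}, which uses $2kS_i(\psi)+o(k)$ obscure qubits at the $i$th party. To the second we apply Proposition~\ref{finite} with $t=1$ and with $\Lambda_i$ the full alphabet. We let $\varepsilon=\varepsilon_k\to0$ so slowly that $(\ell(\zeta_k)+1)\log^2(1/\varepsilon_k)=o(k)$. By (\ref{p}) and (\ref{kappa}), the resulting membership state and ancilla both have size $o(k)$.

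The product of the two membership states satisfies (a). Its ancilla consists of the two new ancillas, $\xi_k\otimes\bar\zeta_k$, and at most one copy of $\psi$.
\end{proof}

\section{Double entanglement of many registers}

The concurrence is bounded, so it saturates on large registers. As its additive counterpart we introduce the ``vector obscure entropy'' of the state (\ref{ob}),
\begin{equation}
\hat S_{vect}(A)=\begin{bmatrix}S_A(b)\\ S_A(\beta)\end{bmatrix},\qquad A\subseteq[N].
\end{equation}
For two obscure qubits it carries the same information as the vector concurrence of \cite{dv}, since in each component $S_1=h\bigl(\frac12(1+\sqrt{1-C^2})\bigr)$, where $C$ is the concurrence.

By the \emph{cone generated} by a set of vectors we mean the closure of the set of their non-negative multiples. The quantum entropy cone $\Sigma_N$ is generated by the vectors $S(\psi)$ of all $N$-party pure states. Through purification it is the cone of mixed states of $N-1$ parties studied in \cite{pip}.

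\begin{theorem}\label{cone}
For every complex state $\psi$ there are membership states $\beta_n$ satisfying (\ref{m2}), for some constant $C$, and
\begin{equation}
S_A(\beta_n)=nS_A(\psi)+O\bigl(n^{2/3}\sqrt{\log n}\bigr)\qquad\text{for all }A\subseteq[N].
\label{ent}
\end{equation}
Hence membership states generate all of $\Sigma_N$. Moreover, the triples $\bigl((L_i)_i,S(b),S(\beta)\bigr)$ of the obscure states (\ref{ob}) generate exactly the cone
\begin{equation}
\bigl\{(l,u,v):\ u,v\in\Sigma_N,\ \ l_i\ge\max(u_{\{i\}},v_{\{i\}})\ \text{ for all }i\bigr\}.
\label{range}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{real}) we can apply Theorem~\ref{main} to $\lceil n/2\rceil$ copies of $\psi\otimes\bar\psi$, whose entropy vector is $2S(\psi)$. All the states involved have size $O(n)$, so by (\ref{fannes}) the approximation changes each entropy by $O(1)$. The ancilla changes it by at most its size. This proves (\ref{ent}).

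The set (\ref{range}) is a closed cone which contains every triple, since an entropy is at most the number of qubits. Conversely, the points with $u=cS(\psi)$, $v=c'S(\chi)$, $c,c'>0$, and strict inequalities for all $l_i$, are dense in (\ref{range}). For such a point, apply the first part to $\lfloor cn\rfloor$ copies of $\psi$ and to $\lfloor c'n\rfloor$ copies of $\chi$. For large $n$ both resulting states can be padded by qubits $\ket0$ to $L_i=\lfloor l_in\rfloor$. Take the first as $b$ and the second as $\beta$. The triple divided by $n$ tends to $(l,u,v)$.
\end{proof}

So the two components of double entanglement have the same asymptotic range, and they vary independently within it. No condition on conjugation is needed here.

In particular, a homogeneous linear inequality for von Neumann entropies holds for all quantum states as soon as it holds for density matrices with non-negative entries. Every violation of such an inequality is therefore also exhibited by membership amplitudes. This applies, for instance, to the Ingleton inequality obeyed by stabilizer states \cite{lmrw}, and to the recently found quantum violations of classical entropy inequalities \cite{fan,sun}.

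\section{Limits of universality}\label{limits}

We first show that Theorem~\ref{main} has no analog for a single copy with a small ancilla. The proof follows the usual scheme of nets and concentration \cite{hlw}. The additional difficulty is that the membership registers may be arbitrarily large, and Lemma~\ref{sample} removes it.

\begin{theorem}\label{single}
Let $N\ge3$ and $0<\eta<1$. There is $c=c(N,\eta)>0$ with the following property. Let $T$ be uniformly distributed on the unit sphere of $(\R^D)^{\otimes N}$, and let $\kappa$ be an integer with $1\le\kappa\le c\min(D,D^{N/2-1})$. With probability at least $1-2e^{-cD^N}$,
\begin{equation}
\bigl|\langle\beta,(V_1\otimes\dots\otimes V_N)(T\otimes\xi)\rangle\bigr|^2\le\tfrac12+\eta
\label{half}
\end{equation}
simultaneously for all states $\xi\in(\C^\kappa)^{\otimes N}$, all isometries $V_i$ into spaces of any finite dimension, and all membership states $\beta$.
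\end{theorem}

\begin{proof}
For a complex vector $z$ put $\Phi(z)=\sum_x\re z_x\,|\re z_x|$. This function is odd, and by the Cauchy--Schwarz inequality
\begin{equation}
|\Phi(z)-\Phi(z')|\le(\|z\|+\|z'\|)\,\|z-z'\|.
\label{lip}
\end{equation}
If $z$ is a unit vector and $\langle\beta,z\rangle\ge0$, then
\begin{equation}
\langle\beta,z\rangle^2\le\|(\re z)_+\|^2\le\tfrac12\bigl(1+\Phi(z)\bigr).
\end{equation}
A global phase can be absorbed in $\xi$. Thus, with $\varepsilon=\eta/4$, it suffices to prove $\Phi(z)\le8\varepsilon$ for all $z=(\bigotimes_iV_i)(T\otimes\xi)$.

We begin by reducing the dimension. Put $r=D\kappa$ and $M=\lceil Nr/\varepsilon^2\rceil$. Let $\Omega_i$ be the set of nonzero rows of $V_i$, with the probability measure $\nu_i(x)=r^{-1}\sum_a|(V_i)_{xa}|^2$. The functions $u_a(x)=(V_i)_{xa}/\sqrt{\nu_i(x)}$ are orthonormal and satisfy (\ref{even}), so they identify $\C^r$ with an evenly spread subspace. The state $T\otimes\xi$ becomes the function $f(x)=z_x/\sqrt{\prod_i\nu_i(x_i)}$. Each term of $\Phi$ is positively homogeneous of degree two, and so $\E\Phi(\mathsf Xf)=\Phi(z)$. By (\ref{lip}), (\ref{unb}) and Lemma~\ref{sample},
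\begin{equation}
\E|\Phi(\mathsf Xf)-\Phi(Wf)|\le2\sqrt2\,\varepsilon<3\varepsilon.
\end{equation}
Hence, for any given $T,\xi,V_i$, there are isometries $W_i:\C^r\to\C^M$ with $\Phi(z)\le\Phi(W(T\otimes\xi))+3\varepsilon$.

Next choose an $\varepsilon$-net of the states $\xi$, and an $(\varepsilon/N)$-net, in operator norm, of the isometries $\C^r\to\C^M$. By the volume bound the number of tuples $(\xi,W_1,\dots,W_N)$ from these nets can be taken to be at most
\begin{equation}
(3/\varepsilon)^{2\kappa^N}(3N/\varepsilon)^{2NMr}\le\exp\bigl(C_{N,\eta}(\kappa^N+D^2\kappa^2)\bigr)
\le\exp\bigl(C_{N,\eta}(c^N+c^2)D^N\bigr).
\end{equation}
Passing to the nets moves the unit vector $W(T\otimes\xi)$ by at most $2\varepsilon$, and so changes $\Phi$ by at most $4\varepsilon$.

For a fixed tuple, $T\mapsto\Phi(W(T\otimes\xi))$ is odd and $2$-Lipschitz on the sphere. By L\'evy's lemma it exceeds $\varepsilon$ with probability at most $2\exp(-c_0\varepsilon^2D^N)$, where $c_0>0$ is absolute. For small enough $c$, the union bound gives $\Phi(z)\le3\varepsilon+4\varepsilon+\varepsilon$ with the stated probability.
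\end{proof}

The constant $1/2$ in (\ref{half}) is sharp, because the positive part of $T$ or of $-T$ has squared norm at least $1/2$. On the other hand, Proposition~\ref{finite} with $t=1$ reaches any fixed error with an ancilla of $O(\log D)$ qubits. For one copy of a generic real state and a small fixed error, the least ancilla size is therefore $\Theta(\log D)$.

A second difference appears when each of $L$ obscure qubits is a separate party and exact maximality is required. A state is \emph{$k$-uniform} if all its $k$-qubit reductions are maximally mixed. Both parts of the obscure Bell state of \cite{dv} are $1$-uniform. The next statement combines the orthogonal array description of non-negative uniform states (cf.\ \cite{gz}) with two classical coding bounds.

\begin{proposition}
For all large $L$ there is a $\lfloor0.189L\rfloor$-uniform quantum state of $L$ qubits, but there is no $\lceil0.188L\rceil$-uniform membership state.
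\end{proposition}

\begin{proof}
The first claim is the quantum Gilbert--Varshamov bound \cite{crss}. A given nontrivial Pauli operator stabilizes a random stabilizer state, up to sign, with probability $1/(2^L+1)$. At most $2^{L(h(\delta)+\delta\log3)}$ Pauli operators have weight at most $\delta L$, and $h(\delta)+\delta\log3<1$ for $\delta=0.189$.

Now let $\delta=0.188$ and $k=\lceil\delta L\rceil$. The first linear programming bound \cite{mrrw} provides a function $f$ on $\{0,1\}^L$ with mean $1$ and non-negative Fourier coefficients, such that $f(x)\le0$ for Hamming weight $|x|>k$ and
\begin{equation}
f(0)\le2^{Lh(\gamma)+o(L)},\qquad\gamma=\tfrac12-\sqrt{\delta(1-\delta)}.
\label{lp}
\end{equation}
If a function $a\ge0$ has non-negative Fourier coefficients and vanishes for $1\le|x|\le k$, then Parseval's identity gives
\begin{equation}
\sum_xa(x)\le\sum_xa(x)f(x)\le a(0)f(0).
\label{del}
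\end{equation}

Suppose that $\beta$ is a $k$-uniform membership state. Put $\mu_y=\beta_y^2$, $Q=\sum_y\mu_y^2$, and
\begin{equation}
a_1(x)=\sum_y\mu_y\mu_{x\oplus y},\qquad a_2(x)=\Bigl(\sum_y(-1)^{x\cdot y}\mu_y\Bigr)^2.
\end{equation}
These functions are non-negative, and each is proportional to the Fourier transform of the other. Two distinct words in the support of $\beta$ at distance at most $k$ would give a positive off-diagonal entry in a $k$-qubit reduction. So $a_1$ vanishes for $1\le|x|\le k$. The same holds for $a_2$, because the diagonals of these reductions are uniform. Applying (\ref{del}) to both gives $1\le Qf(0)$ and $2^LQ\le f(0)$, whence $f(0)\ge2^{L/2}$. For large $L$ this contradicts (\ref{lp}), since $\gamma<0.11$ and $h(0.11)<1/2$.
\end{proof}

\section{Conclusions}

We have extended double entanglement from two obscure qubits to large registers held by any fixed number of parties. In this regime membership amplitudes reproduce the entanglement of every real state at the optimal rate, and the entropies of every complex state. In particular, the absence of signs imposes no homogeneous linear inequality on von Neumann entropies beyond those valid for all states. The two kinds of amplitude do differ for a single generic copy and for exact uniformity.

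These results are compatible with the restrictions found in \cite{gf,has}. R\'enyi entropies of order greater than one are not controlled by our approximation, and our isometries act on whole registers and do not preserve the computational basis.

Some questions remain. We have not shown that the exponent $2/3$ in Theorem~\ref{main} is optimal, and we have not exhibited a state which violates condition (b) of Theorem~\ref{complex}. The amplitudes (\ref{beta}) depend on a random sample, and an efficient preparation would be desirable. It would also be interesting to know whether crisp sets, whose nonzero membership amplitudes are all equal, already generate the quantum entropy cone.

\end{document}
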